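\documentclass[11pt,letterpaper]{amsart}
\usepackage{mathtools,amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\lec}{\leq_{\mathrm{coeff}}}
\newcommand{\sw}{\vartriangleleft}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Sing}{Sing}

\title[The first three terms of \(P_{\mathrm{id},w}\)]
{The first three terms of the Kazhdan--Lusztig polynomial \(P_{\mathrm{id},w}\) and the Billey--Weed conjecture}
\date{}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

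\begin{abstract}
Let \(w\) be any permutation whose Schubert variety \(X_w\) is singular, and write \(P_{\id,w}(q)=1+q^{e_1}+q^{e_2}+\cdots\) with \(e_1\leq e_2\leq\cdots\). Gaetz and Gao found \(e_1\). We find \(e_2\), with no hypothesis on \(P_{\id,w}(1)\) or on the singular locus. The answer is read from certain weighted subgraphs, called cores, of the Hasse diagram of the inversions of \(w\). If \(h\leq k\) are the two smallest weights of cores, then \(e_1=h\) and
\[
e_2=\begin{cases}h+1,&\text{if \(h<k\) and the lightest core is thick},\\ k,&\text{otherwise}.\end{cases}
\]
This gives \(P_{\id,w}\) whenever \(P_{\id,w}(1)=3\). In that case we also show that the singular locus has at most three components, and that it has three exactly when \(P_{\id,w}=1+2q^h\). This completes the proof of a conjecture of Billey and Weed.
\end{abstract}

\maketitle

\section{Introduction}

For \(w\in S_n\), the Kazhdan--Lusztig polynomial \(P_w:=P_{\id,w}\) is the Poincar\'e polynomial of the local intersection cohomology of the Schubert variety \(X_w\) at its most singular point \cite{KL79,KL80}. We list its exponents with multiplicity,
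\[
P_w(q)=1+q^{e_1}+q^{e_2}+\cdots,\qquad 1\leq e_1\leq e_2\leq\cdots,
\]
and put \(e_i=\infty\) for \(i\geq P_w(1)\).

The equality \(P_w(1)=1\) means that \(X_w\) is smooth, that is, that \(w\) avoids \(3412\) and \(4231\) \cite{Deo85,LS90}. Woo \cite{Woo09} settled the case \(P_w(1)=2\), confirming a conjecture of Billey and Braden \cite{BBr03}. Gaetz and Gao \cite{GG24} later computed \(e_1\) for every \(w\).

For \(P_w(1)=3\), Billey and Weed \cite[Conjecture~A.5]{Woo09} predicted that \(\Sing(X_w)\) has at most three irreducible components, and that their number decides whether \(e_1=e_2\). Burrull, Li and Zeng \cite{BLZ26} proved the case of one component. They showed that if \(P_w(1)=3\) and \(\Sing(X_w)\) is irreducible, then \((e_1,e_2)\) is \((j,j+1)\) or \((1,j)\), where \(j\) is the least height of a \(3412\)-embedding, or \(1\) if there is none.

We remove both hypotheses from their theorem. Order the points \((i,w(i))\) by letting \(x\succ y\) when \(x\) is northwest of \(y\), and let \(H(w)\) be the Hasse diagram of this order. An edge is written \(x\to y\), and it makes \(x\) a \emph{parent} of \(y\) and \(y\) a \emph{child} of \(x\). We write \(x\sw y\) when \(x\) is southwest of \(y\).

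\begin{definition}
A \emph{cross} of \emph{weight} \(j\geq2\) is a subgraph of \(H(w)\) formed by a directed path \(M\) with \(j-1\) vertices, two parents \(a\sw b\) of its first vertex, and two children \(c\sw d\) of its last vertex. We call \(M\) its \emph{spine}. A \emph{core} is a cross or a cycle of the undirected graph \(H(w)\). Every cycle has weight \(1\).
\end{definition}

The variety \(X_w\) is singular exactly when there is a core. If \(H(w)\) has only one cycle, that cycle has one of two shapes (Lemma~\ref{lem:shapes}). A \emph{diamond} consists of two directed paths from a \emph{top} \(t\) to a \emph{bottom} \(u\), and their interiors \(L\sw R\) are its \emph{sides}. A \emph{bowtie} has sources \(a\sw b\), sinks \(c\sw d\), edges \(a\to d\) and \(b\to c\), and directed paths from \(a\) to \(c\) and from \(b\) to \(d\).

\begin{definition}
A diamond is \emph{thick} if both sides have at least two vertices, or if \(t\) has a parent and \(u\) has a child in \(H(w)\). A bowtie or cross is \emph{thick} if \(a\) has a parent and \(c\) has a child, or if \(b\) has a parent and \(d\) has a child. Otherwise these cores are \emph{thin}.
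\end{definition}

\begin{theorem}\label{thm:main}
Let \(w\in S_n\) be any permutation with \(X_w\) singular. Let \(h\leq k\) be the two smallest weights of cores of \(H(w)\), counted with multiplicity, with \(k=\infty\) if there is only one core. Then \(e_1=h\) and
\[
e_2=\begin{cases}h+1,&\text{if \(h<k\) and the core of weight \(h\) is thick},\\[1mm] k,&\text{otherwise}.\end{cases}
\]
\end{theorem}

The formula \(e_1=h\) is a restatement of the theorem of Gaetz and Gao. We also compute the coefficient of \(q^h\) (Proposition~\ref{prop:leading}). When \(P_w(1)=3\), Theorem~\ref{thm:main} gives the whole polynomial, and it leads to the full Billey--Weed conjecture.

\begin{theorem}\label{thm:BW}
Suppose that \(P_w(1)=3\). Then \(\Sing(X_w)\) has at most three irreducible components. If it has three, then \(P_w=1+2q^h\). If it has one or two, then \(P_w=1+q^h+q^{e_2}\) with \(e_2>h\).
\end{theorem}

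For example, the only core of \(465132\) is a thick bowtie, so \((e_1,e_2)=(1,2)\). The permutation \(456312\) has three crosses of weight \(2\), so \((e_1,e_2)=(2,2)\). The permutation \(526413\) has a thin diamond and a cross of weight \(2\). That cross gives no component of the singular locus, but it forces \(e_2=2\).

Our results concern the identity point. We do not treat \(P_{x,w}\) for other \(x\), nor the exponents after \(e_2\) in general.

\subsection*{Overview of the proof}
If \(H(w)\) has two cycles, then \(e_1=e_2=1\). The main work is to show that when the lightest core is unique and thin, there is no term strictly between \(q^h\) and \(q^k\), however many other cores there are.

In Section~\ref{sec:forest} we prove this when \(H(w)\) is a forest, which is the locally factorial case \cite{BMB07}. We bound the composition factors of the kernel of \(\mathbb Q[\ell(w)]\to\IC\). Dou \cite{Dou26} identified this kernel for local complete intersection Schubert varieties with smooth irreducible singular locus. In Section~\ref{sec:cycle} we cut a thin cycle open and reduce to forests. Section~\ref{sec:lower} produces the required terms, using a Hecke algebra form of the resolutions of Cortez \cite{Cor03} that appear in \cite{Woo09,BLZ26}. Section~\ref{sec:three} proves Theorem~\ref{thm:BW}.

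\section{Preliminaries}

We write \(E_\bullet\) for the standard flag and \(r_w(i,j)=\#\{p\leq i:w(p)\leq j\}\). Thus \(X_w\) consists of the flags \(F_\bullet\) with \(\dim(F_i\cap E_j)\geq r_w(i,j)\) for all \(i,j\), and \(y\leq w\) means \(r_y\geq r_w\). The symbol \(\lec\) denotes coefficientwise inequality. Congruence modulo \(q^\infty\) means equality.

\subsection{The Hasse diagram}
The point \(x=(i,w(i))\) has column \(\col x=i\) and row \(\row x=w(i)\). Put \(U_x=\{y:y\succeq x\}\) and \(D_x=\{y:y\preceq x\}\). For a set \(S\) of points, \(w_S\) is its pattern and \(P_S:=P_{w_S}\). A subgraph of \(H(w)\) is \emph{convex} if it contains every directed path between two of its vertices, and a set of points is convex if its induced subgraph is. Upper sets are convex, and so is any connected subgraph that contains all cycles.

Inversion \(w\mapsto w^{-1}\) reverses \(\succ\) and preserves \(\sw\). The \emph{mirror} symmetry \(w\mapsto w_0w^{-1}w_0\) preserves \(\succ\) and reverses \(\sw\). Both preserve \(P_w\), weights and thickness.

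\begin{lemma}\label{lem:sep}
Let \(A,B\) be sets of points, each connected under comparability, such that no point of \(A\) is comparable with a point of \(B\). Then \(A\sw B\) or \(B\sw A\).
\end{lemma}

\begin{proof}
If \(x\sw p\sw y\), then \(x\sw y\). So two comparable points lie on the same side of any point that is incomparable with both.
\end{proof}

\begin{lemma}\label{lem:shapes}
Let \(C\) be a cycle in which any two comparable vertices are joined by a directed path of \(C\). Then \(C\) is a diamond or a bowtie. This applies to every convex cycle.
\end{lemma}

\begin{proof}
Suppose \(C\) has three sources \(x\sw y\sw z\). The arc from \(x\) to \(z\) that avoids \(y\) is incomparable with \(y\), contradicting Lemma~\ref{lem:sep}. One source gives a diamond.

Suppose there are two sources \(a\sw b\) and two sinks \(c\sw d\). An interior vertex \(p\) of the path from \(a\) to \(d\) is incomparable with \(b\) and \(c\), and is lower than \(b\). Hence \(p\sw b\), and so \(p\sw c\sw d\), contradicting \(p\succ d\). Thus \(a\to d\) is an edge, and by mirror symmetry so is \(b\to c\).
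\end{proof}

\subsection{Kazhdan--Lusztig inequalities}

\begin{theorem}\label{thm:known}
Let \(w\in S_n\).
\begin{enumerate}[label=(\roman*)]
\item \textup{\cite{Ir88}} If \(x\leq y\leq w\), then \(P_{y,w}\lec P_{x,w}\).
\item \textup{\cite{BBr03}} We have \(P_S(1)\leq P_w(1)\) for every set \(S\) of points. If \(y\) is the greatest element of \([\id,w]\cap S_{n-1}\), then \(P_y\lec P_w\).
\item \textup{\cite{BE09}} Let \(f_i\) count the elements of length \(i\) in \([\id,w]\). If \(0<j<\ell(w)/2\) and \(P_w\equiv1\pmod{q^j}\), then \([q^j]P_w=f_{\ell(w)-j}-f_j\).
\end{enumerate}
\end{theorem}

The coatoms of \([\id,w]\) correspond to the edges of \(H(w)\), and the number of atoms is \(n\) minus the number of connected components. Hence
\begin{equation}\label{eq:linear}
[q]P_w=\nu(w),\quad\text{the first Betti number of }H(w).
\end{equation}

Given \(S\) and \(x\leq w_S\), let \(\widetilde x\) be obtained from \(w\) by rearranging \(S\), within its own rows and columns, into the pattern \(x\). If \(\ell(w)-\ell(\widetilde x)=\ell(w_S)-\ell(x)\), this is an \emph{interval pattern embedding}. In that case \(y\mapsto\widetilde y\) is an isomorphism \([x,w_S]\to[\widetilde x,w]\). Deleting the other rows and columns identifies the transverse slices at \(\widetilde x\) and \(x\), together with their Schubert subvarieties \cite{WY08}.

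\begin{lemma}\label{lem:convex}
If \(S\) is convex, then every \(x\leq w_S\) gives an interval pattern embedding, and \(P_S\lec P_w\).
\end{lemma}

\begin{proof}
Fix \(p\notin S\), and count the points of \(S\) northwest of \(p\) and those southeast of \(p\). Rearranging \(S\) into \(x\) preserves the difference of these two numbers and increases neither. By convexity one of them is zero, so both are unchanged. This proves the length condition. Taking \(x=\id\) gives \(P_S=P_{\widetilde x,w}\lec P_w\).
\end{proof}

Suppose \(w=w_1w_2\) and \(\ell(w)=\ell(w_1)+\ell(w_2)\). The structure constants of the Kazhdan--Lusztig basis are nonnegative \cite{Spr82}. Comparing coefficients of \(T_{\id}\) in the Hecke algebra therefore gives
\begin{equation}\label{eq:hecke}
P_w\lec\sum_xq^{\ell(x)}P_{x,w_1}P_{x^{-1},w_2}.
\end{equation}

Suppose the \(j\) rows immediately under a point \(x\) hold only points \(\prec x\). \emph{Lowering} \(x\) past these points means moving its row beneath theirs. This deletes exactly those \(j\) relations from the order. \emph{Raising} is defined dually. If \(v\) is the resulting permutation, then \(j\) applications of \eqref{eq:hecke} with \(w_1\) a simple reflection give
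\begin{equation}\label{eq:lower}
P_w\lec(1+q)^jP_v.
\end{equation}

\begin{lemma}\label{lem:glue}
Suppose the points of \(w\) are partitioned as \(\Sigma\sqcup K\sqcup\Sigma'\), where \(\Sigma\sw\Sigma'\), and \(K\) is higher than \(\Sigma\) and to the left of \(\Sigma'\).
\begin{enumerate}[label=(\roman*)]
\item If \(K\) is a chain, possibly empty, then \(P_w=P_{\Sigma\cup K}P_{K\cup\Sigma'}\).
\item If \(|K|=2\), then \(P_w\lec(1+q)P_vP_{K\cup\Sigma'}\), where \(v\) is \(w_{\Sigma\cup K}\) with its two largest values put in increasing order.
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(m=|\Sigma|\). Then \(\Sigma\) fills the lowest \(m\) rows, and \(\Sigma\cup K\) fills the first \(m+|K|\) columns.

(i) Consider the parabolic decomposition \(w=w^Jw_J\) for \(W_J=S_{m+|K|}\). Here \(w_J=w_{\Sigma\cup K}\), and \(w^J\) fixes \(1,\dots,m\). Since \(K\) is a chain, each element of \(J\) in the support of \(w^J\) is a left descent of \(w_J\). By \cite{RS16}, \(X_w\) is a locally trivial bundle with fiber \(X_{w_J}\) over its image in the partial flag variety. The Schubert variety of \(w_{K\cup\Sigma'}\) is a flag bundle over the same base. This gives the product formula.

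(ii) We have the length-additive factorization \(w=(\id_m\oplus w_{K\cup\Sigma'})(v\oplus\id)\). Only \(x=\id\) and \(x=s_{m+1}\) can contribute to \eqref{eq:hecke}.
\end{proof}

In particular, \(P_w\) is multiplicative over the connected components of \(H(w)\).

\subsection{Singular locus components}
The components of \(\Sing(X_w)\) were classified in \cite{BW03,Cor03,KLR03,Man01}. They are the \(X_{\widetilde x}\) given by interval pattern embeddings of three families of intervals \([x,v]\) \cite{WY08}. In these families \(H(v)\) is an arbitrary diamond, bowtie or cross, respectively. The element \(x\) is determined by \(v\) and lies below every coatom of \([\id,v]\). Hence the embedding carries edges of \(H(v)\) to edges of \(H(w)\). Together with Lemma~\ref{lem:convex} and the description of the generic singularities \cite{BW03,Cor03}, this gives the following.

\begin{proposition}\label{prop:dictionary}
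The components \(X_z\) of \(\Sing(X_w)\) are indexed by a subset of the cores, and this subset contains all convex cores. For a diamond, \(P_{z,w}=1+q+\dots+q^{\min(|L|,|R|)}\). For a bowtie, \(P_{z,w}=1+q\). For a cross of weight \(j\), \(P_{z,w}=1+q^j\), the permutation \(z\) is obtained by rearranging \(a,b,c,d\) into the pattern \(1324\), and the transverse slice is the cone
\[
Q_j=\{(\xi,\eta)\in\mathbb C^{j+1}\times\mathbb C^{j+1}:\xi\cdot\eta=0\}
\]
of dimension \(2j+1\).
\end{proposition}

\subsection{Blocks around a cross or bowtie}

\begin{lemma}\label{lem:blocks}
Let \(H(w)\) be connected. Suppose either that it is a tree with a cross whose spine \(M\) has no neighbors outside the cross, or that its only cycle is a bowtie, in which case put \(M=\varnothing\). Then the points outside \(U_a\cup U_b\cup M\cup D_c\cup D_d\) form two sets \(\Lambda,\Theta\), and the points of \(w\) occur in consecutive blocks as follows:
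\begin{align*}
\text{from left to right:}&\quad \Lambda\cup U_a,\quad U_b,\quad M,\quad D_c,\quad D_d\cup\Theta;\\
\text{from bottom to top:}&\quad \Lambda\cup D_c,\quad D_d,\quad M,\quad U_a,\quad U_b\cup\Theta.
\end{align*}
In the case of a cross, let \(T_x\) be the component of \(x\) in \(H(w)-M\). Then either \(\Lambda\subseteq T_a\) and \(\Lambda\sw D_c\), or \(\Lambda\subseteq T_c\) and \(\Lambda\sw U_a\). The mirror statement holds for \(\Theta\).
\end{lemma}

\begin{proof}
Delete \(M\) in the first case, and the edges \(a\to d\) and \(b\to c\) in the second. Let \(T\) be the union of the components containing \(a\) and \(c\), and let \(T'\) be the union of those containing \(b\) and \(d\). Put \(\Lambda=T\setminus(U_a\cup D_c)\) and \(\Theta=T'\setminus(U_b\cup D_d)\). Lemma~\ref{lem:sep} gives \(U_a\sw U_b\) and \(D_c\sw D_d\).

A point \(x\in\Lambda\) is incomparable with the connected set \(T'\cup M\). Follow a path in \(T\) from \(x\) until it first meets \(U_a\cup D_c\). If it meets \(U_a\), then its union with \(U_a\) is connected and incomparable with \(b\), so \(x\sw b\). Otherwise \(x\sw d\) in the same way. Hence \(\Lambda\sw T'\cup M\), and symmetrically \(T\cup M\sw\Theta\). Both block orders follow.

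For a cross, Lemma~\ref{lem:sep} also gives \(\Lambda\cap T_a\sw T_c\) and \(\Lambda\cap T_c\sw T_a\). So one of these two parts of \(\Lambda\) is empty.
\end{proof}

For a thin cross or bowtie, after inverting \(w\) if necessary, we may assume that
\begin{equation}\label{eq:thin}
a\text{ is maximal, and either \(b\) is maximal or \(d\) is minimal.}
\end{equation}

\section{The forest case}\label{sec:forest}

Put \(N=\ell(w)\), and let \(\IC_y\) be the intersection complex of \(X_y\) with rational coefficients, in the perverse normalization.

\begin{lemma}
If \(H(w)\) is a forest, then \(X_w\) is a local complete intersection.
\end{lemma}

\begin{proof}
By \cite{UW13}, it is enough that \(w\) avoid \(4231\), \(35142\), \(42513\) and \(351624\). Every interval of the order \(\succ\) is a chain, which excludes \(4231\). If \(a,b\succ c,d\) form a \(3412\), then the path of the forest between \(c\) and \(d\) has a unique source \(m\), and \(a,b\succ m\succ c,d\).

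We now name points by their values in the pattern. In \(35142\), take \(m\) with \(3,5\succ m\succ1,2\). Both \(m\) and \(4\) lie between \(5\) and \(2\), so they are comparable. This forces \(3\succ4\) or \(4\succ1\), and both are false. The pattern \(42513\) is the mirror image. In \(351624\), take the same \(m\), and \(m'\) with \(5,6\succ m'\succ2,4\). Then \(m\) and \(m'\) are comparable, which forces \(3\succ4\) or \(6\succ1\). Again both are false.
\end{proof}

For a forest, \(\mathbb Q_{X_w}[N]\) is therefore perverse. There is an exact sequence
\[
0\longrightarrow\mathcal K\longrightarrow\mathbb Q_{X_w}[N]\longrightarrow\IC_w\longrightarrow0
\]
of perverse sheaves constructible for the Schubert cells, with \(\mathcal K\) supported on \(\Sing(X_w)\). For \(j>0\) it gives \(\mathcal H^{2j-N}(\IC_w)\cong\mathcal H^{2j+1-N}(\mathcal K)\). Let \(m_y\) be the multiplicity of \(\IC_y\) in \(\mathcal K\). Bounding the stalk of \(\mathcal K\) by the stalks of its composition factors, we obtain
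\begin{equation}\label{eq:kernel}
P_w\lec1+\sum_{N-\ell(y)\text{ odd}}m_y\,q^{(N-\ell(y)-1)/2}P_y.
\end{equation}
With Proposition~\ref{prop:dictionary}, this recovers the following case of \cite{GG24}:
\begin{equation}\label{eq:GG}
\text{if all cores have weight at least \(j\), then }P_w\equiv1\pmod{q^j}.
\end{equation}

\subsection{The first nonconstant coefficient}
In this paragraph and the next lemma, \(w\) is arbitrary. Let \(\mathcal U\) be the intersection of \(X_w\) with the big cell centered at the identity. It contracts to the identity and meets each Schubert cell of \(X_w\) in a connected dense set. In particular \(\dim IH^{2j}(\mathcal U)=[q^j]P_w\). Let \(\chi\) be a cross of weight \(j\) that indexes a component \(X_z\). Taking the germ at a point of \(\mathcal U\) in the cell of \(z\) defines, up to a scalar, a functional
\[
\lambda_\chi\colon IH^{2j}(\mathcal U)\longrightarrow\mathbb Q.
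\]
The \emph{flanks} of \(\chi\) are the chains \(\{a\}\cup M\cup\{c\}\) and \(\{b\}\cup M\cup\{d\}\).

\begin{lemma}\label{lem:indep}
Let \(\chi_1,\dots,\chi_r\) be crosses of weight \(j\) that index components \(X_{z_1},\dots,X_{z_r}\). If each has a flank contained in none of the others, then the \(\lambda_{\chi_i}\) are linearly independent. This holds for any two distinct such crosses.
\end{lemma}

\begin{proof}
The pattern of a cross is \(v=(j+2)(j+3)(j+1)\cdots312\). In its slice \(Q_j\), the subspaces \(\xi=0\) and \(\eta=0\) are the Schubert varieties \(F_1=E_1\) and \(F_{j+2}=E_{j+2}\). Their permutations differ from \(v\) exactly in the columns of the first and second flank, respectively. Let \(u_i\in[z_i,w]\) correspond in this way to the chosen flank of \(\chi_i\). Then \(X_{u_i}\) has codimension \(j\). Its local homology class along the cell of \(z_i\) is nonzero, because a maximal linear subspace generates \(H^{2j}\) of the link of \(Q_j\).

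Every element of \([z_{i'},w]\) agrees with \(w\) outside \(\chi_{i'}\). So for \(i'\neq i\), the variety \(X_{u_i}\) misses the cell of \(z_{i'}\).

The map \(H^*(X_w)\to IH^*(X_w)\) is injective \cite{BE09}. Dually, \([X_{u_i}]\) lifts to a class \(\sigma_i\in IH^{2j}(X_w)\). Along each cell \(z_{i'}\), the map from local intersection cohomology to local homology is an isomorphism in this degree, as both groups are \(H^{2j}\) of the link. Hence \(\lambda_{\chi_{i'}}(\sigma_i)\neq0\) exactly when \(i=i'\).
\end{proof}

\begin{proposition}\label{prop:leading}
Let \(H(w)\) be a forest whose lightest crosses have weight \(h\). Then
\[
[q^h]P_w=\sum_M(\pi_M-1)(\kappa_M-1).
\]
Here \(M\) runs over the spines with \(h-1\) vertices, \(\pi_M\) counts the parents of the first vertex of \(M\), and \(\kappa_M\) counts the children of its last vertex.
\end{proposition}

\begin{proof}
Call a cross of weight \(h\) \emph{basic} if \(b\) is the rightmost parent and \(d\) the rightmost child available for its spine. The sum counts the basic crosses. The flank \(\{a\}\cup M\cup\{c\}\) of a basic cross lies in no other basic cross, so their functionals are independent.

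The sheaf \(\mathcal H^{2h+1-N}(\mathcal K)\) is the lowest cohomology sheaf of \(\mathcal K\). By the cosupport condition, it has no nonzero local section supported in dimension less than \(N-2h-1\). Therefore the \(\lambda_\chi\), for all crosses \(\chi\) of weight \(h\), span the dual of \(IH^{2h}(\mathcal U)\). It remains to express them through basic ones.

Let \(S\) consist of a spine, three parents and two children, and put \(m=h+1\). The Schubert variety of \(w_S\in S_{m+3}\) is defined by \(F_1\subseteq E_{m+1}\), \(F_2\subseteq E_{m+2}\) and \(E_1\subseteq F_{m+2}\). Counting points according to the position of the hyperplane \(F_{m+2}\) gives the Poincar\'e polynomial
\[
[m]_q!\,\bigl(q^2[m]_q^3+q[m]_q[m+1]_q+[m+1]_q^2\bigr).
\]
Modulo \(q^m\), the second factor is \((1-q)^{-3}\) and its reversal is \((1-q)^{-3}+2q^h\). Thus \([q^h]P_S=2\) by \eqref{eq:GG} and Theorem~\ref{thm:known}(iii).

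The functionals of the three crosses in \(S\) factor through the stalk along the cell of \(\widetilde{\id}\), which is two-dimensional by Lemma~\ref{lem:convex}. They are pairwise independent, so each is a combination of the other two. The same holds for two parents and three children. These two relations reduce every \(\lambda_\chi\) to basic ones.
\end{proof}

\subsection{A thin cross}

\begin{proposition}\label{prop:thin-cross}
Suppose that \(H(w)\) is a forest, \(h<k\), and the cross of weight \(h\) is thin. Then \(P_w\equiv1+q^h\pmod{q^k}\).
\end{proposition}

By Proposition~\ref{prop:leading} we have \([q^h]P_w=1\), so we may assume \(k\geq h+2\). By \eqref{eq:GG} we may assume that \(H(w)\) is connected. Every other cross has weight at least \(h+2\). Hence \(M\) has no neighbors outside the cross, each of \(a,b\) has at most one parent, and each of \(c,d\) has at most one child. We assume \eqref{eq:thin} and use the notation of Lemma~\ref{lem:blocks}. Write \(b'\) for the parent of \(b\), and \(c',d'\) for the children of \(c,d\), when they exist. Let \(X_z\) be the component indexed by the cross.

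\begin{lemma}\label{lem:z}
The graph \(H(z)\) is a forest whose crosses have weight at least \(k-h\).
\end{lemma}

\begin{proof}
In \(z\), the points \(a,b,c,d\) are replaced by \(x=(\col a,\row c)\), by \(x'=(\col d,\row b)\), and by two points that extend \(M\) to a chain \(M^+\) with \(h+1\) vertices. The sets \(\{x\}\), \(M^+\), \(\{x'\}\) are mutually incomparable. By Lemma~\ref{lem:blocks}, a point \(p\) outside the cross compares with \(M^+\) as it does with \(M\). Moreover, \(p\succ x\) exactly when a directed path in \(H(w)-M\) leads from \(p\) to \(a\) or \(c\). The dual statement holds for \(p\prec x\), and the mirror statements hold for \(x'\).

So the order for \(z\) is generated by the following graph. In \(H(w)-M\), identify \(a\) with \(c\) and \(b\) with \(d\), which gives two trees. Then add the path \(M^+\), with an edge from \(b'\) to its first vertex and edges from its last vertex to \(c'\) and \(d'\). By \eqref{eq:thin}, \(b'\) and \(d'\) do not both exist. Thus \(M^+\) is joined to each tree by at most one edge. The graph is a forest, and hence it is \(H(z)\).

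Let \(S\) be a spine in \(H(z)\). Suppose it meets \(M^+\). No vertex of \(M^+\) has two parents, so \(S\) contains \(b'\). Then \(d'\) does not exist, so \(S\) runs through all of \(M^+\) to \(c'\). Replacing \(M^+\) by \(b,M,c\) gives a spine of \(H(w)\) of the same length, different from \(M\).

Suppose instead that \(S\) avoids \(M^+\). Every vertex of \(S\) has a parent and a child. By \eqref{eq:thin} and the last part of Lemma~\ref{lem:blocks}, \(x\in S\) forces \(a\) to be a leaf of \(H(w)\), and \(x'\in S\) forces \(b\) or \(d\) to be a leaf. In these cases identify \(x\) or \(x'\) with the other member of its pair. Then \(S\) is a directed path in \(H(w)-M\). It is a spine of \(H(w)\) unless it starts at \(c'\) or \(d'\), or ends at \(b'\), and at most one of these exceptions occurs. In an exceptional case, extending \(S\) through \(c\), \(d\) or \(b\) and through \(M\) gives a spine of \(H(w)\) with \(|S|+h\) vertices.

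In every case \(|S|+h+1\geq k\).
\end{proof}

\begin{lemma}\label{lem:product}
Near any smooth point of \(X_z\), the pair \((X_w,X_z)\) is analytically isomorphic to \((Q_h,0)\times\mathbb C^{\ell(z)}\).
\end{lemma}

\begin{proof}
Put
\[
i_1=|\Lambda|+1,\quad j_1=|\Lambda\cup D_c|,\quad i_2=n-|D_d\cup\Theta|,\quad j_2=n-|U_b\cup\Theta|.
\]
By Lemma~\ref{lem:blocks}, \(F_{i_1}\subseteq E_{j_2}\) and \(E_{j_1}\subseteq F_{i_2}\) on \(X_w\). The set \(\Lambda\) fills either the first rows or the first columns. So one of \(E_{|\Lambda|}\), \(F_{|\Lambda|}\) is a bundle \(A\subseteq F_{i_1}\cap E_{j_1}\) on \(X_w\). Likewise there is a bundle \(B\supseteq F_{i_2}+E_{j_2}\) of rank \(n-|\Theta|\). Consider
\begin{align*}
F_{i_1}/A\xrightarrow{\ \xi\ }E_{j_2}/E_{j_1}\xrightarrow{\ \eta\ }B/F_{i_2}&\qquad\text{if \(d\) is minimal},\\
F_{i_1}/A\xrightarrow{\ \xi\ }F_{i_2}/E_{j_1}\xrightarrow{\ \eta\ }B/E_{j_2}&\qquad\text{if \(b\) is maximal}.
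\end{align*}
In both cases the ranks are \(1,h+1,1\), and \(\eta\xi=0\). The zero scheme \(Z\) of \((\xi,\eta)\) is an intersection of Schubert varieties, so it is reduced \cite{Ram85}. Its cells are those of the \(y\leq w\) with \(r_y>r_w\) at both \((i_1,j_1)\) and \((i_2,j_2)\).

We claim that \(Z=X_z\). The function \(r_z-r_w\) is the indicator function of \(\Omega_1\cup\Omega_2\), where
\[
\Omega_1=[\col a,\col c)\times[\row c,\row a),\quad
\Omega_2=[\col b,\col d)\times[\row d,\row b).
\]
This set contains \((i_1,j_1)\) and \((i_2,j_2)\), so \(X_z\subseteq Z\). Conversely, every permutation \(y\) satisfies
\[
r_y(i,j)\geq r_y(i_1,j_1)-\max(i_1-i,0)-\max(j_1-j,0).
\]
Suppose that \((i,j)\in\Omega_1\) and that \(r_w(i,j)\) counts no point of \(M\). Then \(r_w(i,j)\) counts only points of \(\Lambda\). The columns in \((i,i_1]\) and the rows in \((j,j_1]\) hold points of \(\Lambda\), and no point lies in both, since it would lie between \(a\) and \(c\). So the inequality is an equality for \(y=w\), and therefore \(r_y(i,j)>r_w(i,j)\) for every cell \(y\) of \(Z\). Rotating by \(180^\circ\) gives the same conclusion at those \((i,j)\in\Omega_2\) with no point of \(M\) strictly to their northeast. Since \(M\) is a chain, these two cases cover \(\Omega_1\cup\Omega_2\). This proves the claim.

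At a smooth point of \(X_z\), the maximal ideal of the analytic local ring of \(X_w\) is thus generated by the entries of \(\xi\) and \(\eta\) and by \(\ell(z)\) further functions. We get a surjection onto this ring from the local ring of \(Q_h\times\mathbb C^{\ell(z)}\). The source is a domain, and both rings have dimension \(N\). So the surjection is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin-cross}]
By Lemma~\ref{lem:product}, \(\mathcal K\) agrees with \(\IC_z\) near each smooth point of \(X_z\). Hence \(m_z=1\), and every other composition factor is supported on \(\Sing(X_z)\) or on another component of \(\Sing(X_w)\). These sets have codimension at least \(2k+1\) in \(X_w\), by Lemma~\ref{lem:z} and Proposition~\ref{prop:dictionary}. So \eqref{eq:kernel} gives \(P_w\lec1+q^hP_z\) in degrees below \(k\). Finally, \(P_z\equiv1\pmod{q^{k-h}}\) by Lemma~\ref{lem:z} and \eqref{eq:GG}.
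\end{proof}

\section{The one-cycle case}\label{sec:cycle}

\begin{proposition}\label{prop:thin-cycle}
Suppose that \(H(w)\) has exactly one cycle \(C\), and that \(C\) is thin. Then \(P_w\equiv1+q\pmod{q^k}\).
\end{proposition}

\begin{proof}
By \eqref{eq:linear} and \eqref{eq:GG}, we may assume that \(k\geq3\) and that \(H(w)\) is connected. Call a permutation \(v\) \emph{good} if \(H(v)\) is isomorphic, as a directed graph, to a subforest of \(H(w)\). In that case \(P_v\equiv1\pmod{q^k}\) by \eqref{eq:GG}. It suffices to bound \(P_w\) by \(1+q\) times a product of such polynomials.

\emph{The bowtie.} Assume \eqref{eq:thin} and apply Lemma~\ref{lem:blocks}. The points \(a\) and \(d\) lie in adjacent rows. If \(d\) is minimal, lowering \(a\) past \(d\) removes the edge \(a\to d\) and creates no new edge. The result is good, and we use \eqref{eq:lower}.

If \(b\) is maximal, apply Lemma~\ref{lem:glue}(ii) with \(K=\{a,b\}\), \(\Sigma=\Lambda\cup D_c\) and \(\Sigma'=D_d\cup\Theta\). The upper sets \(\Sigma\cup K\) and \(K\cup\Sigma'\) each omit a vertex of \(C\), so both patterns are good.

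\emph{The diamond.} By symmetry, assume that \(t\) is maximal and \(R=\{r\}\). Call a point \emph{outer} if it is a child of \(r\) other than \(u\), or if its row lies strictly between those of \(r\) and \(t\). If there is no outer point, lower \(t\) past \(r\). This only removes the edge \(t\to r\), because \(u\) remains below \(t\) through \(L\). Again \eqref{eq:lower} applies.

Suppose now that there is an outer point. We first show that every outer point \(g\) satisfies
\begin{equation}\label{eq:outer}
g\prec t,\qquad \col g>\col r,\qquad L\cup\{u\}\sw g.
\end{equation}
The first two statements are clear for a child of \(r\). Let \(g\) lie in an intermediate row and to the left of \(r\). Since \(t\to r\) is an edge, \(g\) is also to the left of \(t\). Then \(g\succ L\) and \(g\succ r\), which gives a second cycle. This proves the first two statements. Next, \(g\succ u\) would contradict the convexity of \(C\). If \(g\) were below a point of \(L\), it would be lower than \(r\), hence a child of \(r\), and there would be a second cycle. So \(g\) is incomparable with \(L\cup\{u\}\), and Lemma~\ref{lem:sep} completes the proof of \eqref{eq:outer}.

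Suppose that \(r\) has a parent \(f\neq t\). Then \(f\) is incomparable with \(L\cup\{t\}\) and higher than \(L\), so \(t\sw f\). By \eqref{eq:outer}, \(f\succ g\). If \(g\) is a child of \(r\), we get a cross of weight \(2\). Otherwise the directed paths from \(t\) and \(f\) to \(g\) avoid \(r\), and we get a second cycle. Both are excluded, so \(K=\{t,r\}\) is an upper set.

The components of \(H(w)-K\) are therefore mutually incomparable, and \(\sw\) orders them linearly. Let \(C_0\) be the one containing \(L\cup\{u\}\). A directed path from \(t\) to an outer point leaves \(K\) by an edge outside \(C\). That edge lies on no cycle, so no outer point lies in \(C_0\). By \eqref{eq:outer}, all outer points lie in later components.

Let \(\Sigma\) be the union of \(C_0\) and the earlier components, and let \(\Sigma'\) be the union of the later ones. The set \(K\) is to the left of \(u\), hence of \(\Sigma'\). The set \(\Sigma\) is lower than \(g\), hence than \(t\). It contains no outer point, so it is also lower than \(r\). Thus Lemma~\ref{lem:glue}(ii) applies. The pattern of the upper set \(K\cup\Sigma'\) is good. The only child of \(r\) in \(\Sigma\) is \(u\), so \(H(v)\) is the diagram on \(\Sigma\cup K\) with the edge \(t\to r\) removed. Hence \(v\) is good too.
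\end{proof}

\section{Lower bounds and the second exponent}\label{sec:lower}

\begin{lemma}\label{lem:terms}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If \(h<k\) and the core of weight \(h\) is thick, then \(e_2\leq h+1\).
\item If \(H(w)\) has exactly one cycle, then \(e_2\leq k\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(S\) be a convex set containing one of the patterns \(653421\), \(465132\), \(526413\). Then \(P_S(1)\geq3\) by \cite{BBr03}. Suppose that lowering or raising one point of \(w_S\) past \(j\) others leaves a permutation with no core. Then \(\deg P_S\leq j\) by \eqref{eq:lower}, and so \(e_2\leq j\) by Lemma~\ref{lem:convex}. We use this criterion three times.

(i) For a diamond with \(|L|,|R|\geq2\), use Proposition~\ref{prop:dictionary} and monotonicity. For any other thick diamond, assume \(R=\{r\}\). Form \(S\) by adding a parent \(t'\) of \(t\) and a child of \(u\). It is convex and contains \(653421\). Raising \(r\) past \(t\) and \(t'\) leaves no vertex with two children, and hence no core.

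For a thick cross or bowtie, assume that \(b\) has a parent \(b'\) and \(d\) has a child \(d'\). Form \(S\) by adding these two points. It is convex, and by Lemma~\ref{lem:blocks} the points \(a,b',b,c,d,d'\) form \(465132\). The \(h+1\) rows of \(w_S\) under \(a\) hold \(M,d,d'\). Lowering \(a\) past them gives a tree in which only the minimal vertex \(c\) has two parents. This tree has no core.

(ii) Assume \(k<\infty\), and take a cross \(\chi\) of weight \(k\). If it is convex, then \([q^k]P_w>0\) by Proposition~\ref{prop:dictionary}. Otherwise some directed path with nonempty interior \(A\) outside \(\chi\) joins two vertices of \(\chi\). It cannot start at the last vertex of \(M\), which covers \(c\) and \(d\). It cannot start elsewhere in \(M\), since that would give a lighter cross. Dually, it does not end in \(M\). So it runs from \(a\) or \(b\) to \(c\) or \(d\).

The set \(S=\chi\cup A\) contains the cycle and is convex, and \(A\) is incomparable with the other vertices of \(\chi\). By Lemma~\ref{lem:sep} and mirror symmetry, we may assume that \(A\) is southwest of those vertices. Since \(a\sw b\) and \(c\sw d\), the path must then run from \(a\) to \(c\). The columns of \(S\) read \(a,A,b,M,c,d\), and its rows read \(c,A,d,M,a,b\). So \(S\) contains \(526413\). Lowering \(a\) past the \(k\) points of \(M\cup\{d\}\) gives a tree with no core, as in (i).
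\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(\nu(w)\geq2\), then \(h=k=1=e_1=e_2\) by \eqref{eq:linear}.

If \(\nu(w)=1\), then \(e_1=h=1\) and \(e_2\geq2\). For a thick cycle, apply Lemma~\ref{lem:terms}(i). For a thin cycle, apply Proposition~\ref{prop:thin-cycle} and Lemma~\ref{lem:terms}(ii).

If \(\nu(w)=0\), then \eqref{eq:GG} and Proposition~\ref{prop:leading} show that \(e_1=h\), and that \(e_2=h\) exactly when \(k=h\). Let \(h<k\). For a thick cross, apply Lemma~\ref{lem:terms}(i). For a thin cross, Proposition~\ref{prop:thin-cross} gives \(e_2\geq k\). If \(k<\infty\), a cross of weight \(k\) is convex, so \([q^k]P_w>0\).
\end{proof}

\section{The case \texorpdfstring{\(P_{\id,w}(1)=3\)}{P(1)=3}}\label{sec:three}

The main point is to show that \(P_w=1+2q^h\) forces a third component. We start with six small permutations, each of which has \(\nu(w)=2\).

\begin{lemma}\label{lem:base}
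If \(w\) is one of \(52341\), \(351624\), \(523614\), \(526314\), \(635241\), \(5274163\), then \(P_w(1)\geq4\).
\end{lemma}

\begin{proof}
In each row below, the only core of \(v=ws<w\) is a thin cycle of length four. It indexes a component \(X_z\) of codimension three.
\[
\begin{array}{c|c|c|c}
w&s&v&z\\\hline
52341&s_1&25341&23154\\
351624&s_2&315624&312546\\
523614&s_4&523164&215364\\
526314&s_1&256314&235416\\
635241&s_5&635214&326514
\end{array}
\]
By Theorem~\ref{thm:main} and monotonicity, \(P_{y,v}=1+q\) for \(y\leq z\), and \(P_{y,v}=1\) for the other \(y\leq v\). In each row \(s\leq z\) and \(zs>z\). The Kazhdan--Lusztig recursion therefore gives \(P_w=(1+q)^2-q\sum_yP_y\), summed over the coatoms \(y\) of \([\id,v]\) with \(ys<y\). Since \([q]P_w=2\), this sum is empty.

For \(w=5274163\), the greatest element of \([\id,w]\cap S_6\) is \(526413\). So \([q^2]P_w>0\) by Theorem~\ref{thm:known}(ii).
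\end{proof}

\begin{proposition}\label{prop:two-cycles}
Suppose that \(\nu(w)=2\), and that \(H(w)\) has two distinct cycles whose intersection is empty, a vertex, or a directed path. Then \(P_w(1)\geq4\).
\end{proposition}

\begin{proof}
Take a counterexample with \(n\) minimal, so that \(P_w=1+2q\). By Theorem~\ref{thm:known}(ii), \(w\) avoids the patterns of Lemma~\ref{lem:base} and their images under the symmetries. A vertex of degree at most one could be deleted, so all degrees are at least two. The graph is connected, since \(P_w\) is multiplicative over components. Thus \(H(w)\) consists of two cycles meeting in a vertex, or of two disjoint cycles joined by a path, or of three paths with common endpoints. We need three more properties.

\smallskip
(a) \emph{If \(U_x\) is a chain, then all children of \(x\) lie in one component of \(H(w)-U_x\). The dual statement also holds.}
Otherwise divide these components into sets \(\Sigma\sw\Sigma'\), each containing a child of \(x\). Lemma~\ref{lem:glue}(i) applies with \(K=U_x\). The diagrams on \(\Sigma\cup K\) and \(K\cup\Sigma'\) have no leaf outside the path \(K\), so each contains a cycle. Hence \(P_w(1)\geq4\).

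(b) \emph{No vertex has two parents and two children.}
Such a vertex is the meeting point of two cycles, and it is the spine of a cross of weight \(2\). If the convex hull of that cross has at most one cycle, then Theorem~\ref{thm:main} and Lemma~\ref{lem:convex} give \([q^2]P_w>0\). Otherwise each cycle is completed by a directed path from a parent to a child. As in Lemma~\ref{lem:terms}(ii), these paths run from \(a\) to \(c\) and from \(b\) to \(d\). Then \(w\) contains \(5274163\).

(c) \emph{Every vertex \(x\) with a parent and a child is a short side.} By this we mean that some cycle consists of a path \(p\to x\to g\) and another directed path from \(p\) to \(g\).
Otherwise deleting the point \(x\) joins each of its parents to each of its children by an edge. By (b), this amounts to contracting one edge of \(H(w)\). The hypotheses are preserved, contradicting minimality.

\smallskip
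Suppose the two cycles share at most one vertex, and let \(x\) have degree at least three. Then \(x\) is a cut vertex, so by (a) it is neither maximal nor minimal. By (b) and symmetry, it has a single parent \(t\). By (c), \(t\) is the source of a cycle through \(x\). It has degree two, so it is maximal. Then \(U_x=\{t,x\}\) contradicts (a).

So \(H(w)\) consists of three paths \(\Pi,\Pi_1,\Pi_2\) between vertices \(x\succ y\), with \(\Pi\) directed. By Lemma~\ref{lem:shapes}, each \(C_i=\Pi\cup\Pi_i\) is a diamond or a bowtie. Suppose that \(\Pi_1\) is directed. Then \(\Pi\) and \(\Pi_1\) both have interior vertices, and we choose one from each. If \(C_2\) is a diamond, they form \(52341\) with its top, its bottom and a vertex of its other side. If \(C_2\) is a bowtie, they form \(523614\) or its mirror image with \(a,b,c,d\). Hence neither \(\Pi_1\) nor \(\Pi_2\) is directed.

The cycle \(\Pi_1\cup\Pi_2\) has no short side. Indeed, if it had one, \(x\) and \(y\) could not lie on the same one of its two directed paths. One of them would be the short side, and the other would be interior to the opposite path. Then \(x\succ y\) would contradict one of the two covering relations at the short side. So every short side belongs to \(C_1\) or \(C_2\). An interior vertex of \(\Pi\) cannot be a short side of \(C_i\), since \(\Pi_i\) is not directed. By (c), \(\Pi\) is the edge \(x\to y\).

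Suppose that \(x\) has two parents. It is a short side of \(C_1\), say, with bottom \(y\). If \(y\) had a child, it would be a short side of \(C_2\) with top \(x\), but \(x\) has a parent in \(C_2\). So \(D_x=\{x,y\}\), contradicting (a). Thus \(x\) has at most one parent, and dually \(y\) has at most one child.

Three cases remain up to inversion. In each, Lemma~\ref{lem:sep} determines the stated pattern from its order, up to symmetry.
\begin{itemize}
\item If \(x\) is maximal and \(y\) is minimal, both \(C_i\) are bowties. They have length four by (c), and \(w=351624\).
\item If \(x\) is maximal and \(y\) has a child, then \(y\) is a short side of a diamond with top \(x\). The other \(C_i\) is a bowtie of length four, and \(w\) contains \(526314\).
\item If \(x\) has a parent and \(y\) has a child, then \(x\) is a short side of a diamond with bottom \(y\), and \(y\) is a short side of a diamond with top \(x\). Then \(w\) contains \(635241\).
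\end{itemize}
Each case contradicts Lemma~\ref{lem:base}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BW}]
By Proposition~\ref{prop:dictionary} and monotonicity, the weight of each component is an exponent of \(P_w\). Two components of the same weight \(j\) give \([q^j]P_w\geq2\), by \eqref{eq:linear} if \(j=1\) and by Lemma~\ref{lem:indep} if \(j\geq2\). So if \(e_1<e_2\), there are at most two components. It remains to show that \(P_w=1+2q^h\) gives exactly three.

Let \(h=1\). Then \(\nu(w)=2\). By Proposition~\ref{prop:two-cycles}, the union of the cycles consists of three paths with common endpoints, none of them directed. There are exactly three cycles, and all are convex. No cross indexes a component, since \(\deg P_w=1\). So there are three components.

Let \(h\geq2\). Then \(H(w)\) is a forest, every cross indexes a component, and every cross has weight \(h\). By Proposition~\ref{prop:leading}, either there is one spine carrying three crosses, or there are two spines \(M,M'\) carrying one cross each. We exclude the second possibility.

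Suppose that \(x\succeq x'\) for some \(x\in M\) and \(x'\in M'\). The directed path from the first vertex of \(M\) to the last vertex of \(M'\) is a spine, so it equals \(M\) or \(M'\). The two spines then share their first or their last vertex. They are distinct and of equal length, so they branch apart, which produces a shorter spine. This is impossible, so \(M\) and \(M'\) are incomparable.

The two crosses therefore share no edge, and hence at most one vertex. Neither spine has a neighbor outside its own cross. Deleting \(M\cup M'\) replaces the crosses by two cycles of length four, and gives a pattern with \(\nu=2\). Proposition~\ref{prop:two-cycles} and Theorem~\ref{thm:known}(ii) now give \(P_w(1)\geq4\), a contradiction.
\end{proof}

\end{document}
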